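\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\keywords{Anger--Weber function, asymptotic expansions, resurgence, Fourier inversion, Stieltjes transforms.}
\subjclass[2020]{41A60, 33C10, 30E15}

\begin{document}

\title[Resurgence formulas for the Anger--Weber function]{Short proofs of the resurgence formulas for\\ the Anger--Weber function of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the resurgence formulas of G. Nemes (arXiv:1311.2522) for the Anger--Weber function $\mathbf{A}_{-\nu}(\nu x)$, $x\geq 1$, in their full sectors of validity. For $x>1$, the formula is the Laplace transform of a Fourier inversion formula. For $x=1$, it is Cauchy's integral formula for a half-plane in the variable $\nu^{1/3}$. No saddle points or paths of steepest descent are used.
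\end{abstract}
\maketitle

\section{Introduction}\label{section1}

This paper concerns the remainder terms in the large $\nu$ expansions of the Anger--Weber function $\mathbf{A}_{-\nu}(\nu x)$ for $x>1$ and for $x=1$ \cite[\S11.11]{NIST}. Error bounds in the first case go back to Meijer \cite{Meijer}, and a formal theory of the late terms to Dingle \cite{Dingle}. Nemes \cite[Theorems 1.1 and 1.2]{Nemes1} expressed both remainders exactly as integrals of a Hankel function of imaginary order. These two resurgence formulas are the main results of his paper, and his error bounds, late coefficient asymptotics and exponentially improved expansions are deduced from them. Our purpose is to prove the two formulas by simpler means; we do not revisit their applications.

The first formula covers the range $x>1$, where we write $x=\sec\beta$. An empty sum has the value zero.

\begin{theorem}[Nemes]\label{thm1}
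If $0<\beta<\frac{\pi}{2}$, $|\arg\nu|<\frac{\pi}{2}$ and $N\geq 0$ is an integer, then
\begin{equation}\label{exp1}
\mathbf{A}_{-\nu}(\nu\sec\beta)=-\frac{1}{\pi}\sum_{n=0}^{N-1}\frac{(2n)!\,a_n(-\sec\beta)}{\nu^{2n+1}}+R_N(\nu,\beta),
\end{equation}
where
\begin{equation}\label{coef1}
\begin{split}
a_n(-\sec\beta)&=-\frac{1}{(2n)!}\left[\frac{d^{2n}}{du^{2n}}\left(\frac{u}{\sec\beta\sinh u-u}\right)^{2n+1}\right]_{u=0}\\
&=\frac{(-1)^{n+1}}{(2n)!}\int_0^{+\infty}t^{2n}\,iH_{it}^{(1)}(it\sec\beta)\,dt
\end{split}
\end{equation}
and
\begin{equation}\label{rem1}
R_N(\nu,\beta)=\frac{(-1)^N}{\pi\nu^{2N+1}}\int_0^{+\infty}\frac{t^{2N}}{1+(t/\nu)^2}\,iH_{it}^{(1)}(it\sec\beta)\,dt.
\end{equation}
\end{theorem}

The second formula covers $x=1$. In it, the function $\mathbf{A}_{-\nu}(\nu)$ and the fractional powers are continued analytically from the positive real axis, on which the powers are positive.

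\begin{theorem}[Nemes]\label{thm2}
If $|\arg\nu|<\frac{3\pi}{2}$ and $N\geq 0$ is an integer, then
\begin{equation}\label{exp2}
\mathbf{A}_{-\nu}(\nu)=\frac{1}{3\pi}\sum_{n=0}^{N-1}d_{2n}\frac{\Gamma\left(\frac{2n+1}{3}\right)}{\nu^{\frac{2n+1}{3}}}+R_N(\nu),
\end{equation}
where
\begin{equation}\label{coef2}
\begin{split}
d_{2n}&=\frac{1}{(2n)!}\left[\frac{d^{2n}}{du^{2n}}\left(\frac{u^3}{\sinh u-u}\right)^{\frac{2n+1}{3}}\right]_{u=0}\\
&=\frac{(-1)^n}{\Gamma\left(\frac{2n+1}{3}\right)}\int_0^{+\infty}t^{\frac{2n-2}{3}}e^{-2\pi t}\,iH_{it}^{(1)}(it)\,dt
\end{split}
\end{equation}
and
\begin{equation}\label{rem2}
R_N(\nu)=\frac{(-1)^N}{3\pi\nu^{\frac{2N+1}{3}}}\int_0^{+\infty}\frac{t^{\frac{2N-2}{3}}e^{-2\pi t}}{1+(t/\nu)^{\frac{2}{3}}}\,iH_{it}^{(1)}(it)\,dt.
\end{equation}
\end{theorem}

We regard the first equalities in \eqref{coef1} and \eqref{coef2} as the definitions of the coefficients. The proofs will show that all four integrals converge absolutely.

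The derivation in \cite{Nemes1} follows Howls' version of the method of steepest descents \cite{Howls}. The remainder is written as a double integral, the steepest path from the origin is followed as $\arg\nu$ varies in order to find the adjacent saddles, and the inner contour is deformed onto the steepest paths through those saddles. The general theory, with the conditions that justify these steps, is developed in \cite{Thesis,BHNO}. We know of no earlier proof of either theorem by a different method.

Our proof of Theorem \ref{thm1} rests on one observation: the Anger--Weber function and the Hankel function in \eqref{rem1} are, up to constant factors, the Laplace transform and the Fourier transform of the same smooth even function. For Theorem \ref{thm2}, we compute the real part of $\mathbf{A}_{-\nu}(\nu)$ on the rays $\arg\nu=\pm\frac{3\pi}{2}$ and recover the function from it. The ingredients are classical. The Fourier integral \eqref{fourier} below is familiar from the theory of radiation in hyperbolic motion \cite[\S70]{LL}, and the paths in Subsection \ref{case2} are of the kind used in Schl\"afli's integrals for Bessel functions. The idea of obtaining exact remainders from a Stieltjes or Cauchy integral in the asymptotic variable is taken from Boyd \cite{Boyd} and Olde Daalhuis and Olver \cite{OO}; Nemes \cite{Lommel} used it for the Lommel function of large argument.

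Section \ref{section2} contains the two proofs, which are independent of each other. In Section \ref{section3}, we comment on the scope of the method.

\section{Proofs of the resurgence formulas}\label{section2}

Fix $x\geq 1$ and put
\[
f(u)=x\sinh u-u,\qquad A(\nu)=\mathbf{A}_{-\nu}(\nu x),\qquad h(t)=iH_{it}^{(1)}(itx).
\]
All that we need to know about the special functions is the definition \cite[11.10.4]{NIST}
\begin{equation}\label{defA}
A(\nu)=\frac{1}{\pi}\int_0^{+\infty}e^{-\nu f(u)}\,du,\qquad |\arg\nu|<\frac{\pi}{2},
\end{equation}
and the standard integral \cite[10.9.10]{NIST}
\begin{equation}\label{defh}
h(t)=\frac{e^{\pi t/2}}{\pi}\int_{-\infty}^{+\infty}e^{-tx\cosh v-itv}\,dv,
\end{equation}
which holds for all $t,x>0$. We also use Lagrange's inversion formula: if $\phi$ is analytic at the origin and has a simple zero there, then its local inverse satisfies
\begin{equation}\label{lagrange}
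(\phi^{-1})^{(k+1)}(0)=\left[\frac{d^k}{du^k}\left(\frac{u}{\phi(u)}\right)^{k+1}\right]_{u=0},\qquad k\geq 0.
\end{equation}
In both cases, we pass from $N=0$ to general $N$ by the identity
\begin{equation}\label{geom}
\frac{1}{1+q}=\sum_{n=0}^{N-1}(-q)^n+\frac{(-q)^N}{1+q}.
\end{equation}

\subsection{Case (i): $x>1$}\label{case1}
Since $f'\geq x-1>0$ on $\mathbb{R}$, the odd function $f$ is a diffeomorphism of $\mathbb{R}$, and $g=(f^{-1})'$ is smooth and even. With $\tau=f(u)$, induction shows that $g^{(k)}(\tau)$ is a polynomial of degree at most $k$ in $\cosh u$ and $\sinh u$, divided by $f'(u)^{2k+1}$. Hence $g^{(k)}(\tau)=\mathcal{O}(|\tau|^{-k-1})$ as $\tau\to\pm\infty$, and so $g^{(k)}\in L^2(\mathbb{R})$ for every $k\geq 0$.

For $t>0$, we have, in the sense of improper integrals,
\begin{equation}\label{fourier}
\int_{-\infty}^{+\infty}e^{it\tau}g(\tau)\,d\tau=\int_{-\infty}^{+\infty}e^{itf(u)}\,du=\int_{-\infty}^{+\infty}e^{itf(v+\pi i/2)}\,dv=\pi h(t).
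\end{equation}
The last equality is \eqref{defh}. The middle one is Cauchy's theorem: on the segments $u=\pm R+iy$, $0<y\leq\frac{\pi}{2}$, the integrand has modulus $e^{ty-tx\cosh R\sin y}$, which tends to zero boundedly as $R\to+\infty$.

Thus the Fourier transform of $g$ is $\pi h(|t|)$. Plancherel's theorem, applied to $g^{(k)}$, shows that $t^kh(t)\in L^2(0,+\infty)$ for every $k\geq0$. By the Cauchy--Schwarz inequality, all these functions then belong to $L^1(0,+\infty)$ as well. Fourier inversion therefore gives, for every real $\tau$,
\begin{equation}\label{inversion}
g(\tau)=\int_0^{+\infty}h(t)\cos(t\tau)\,dt,
\end{equation}
and we may differentiate under the integral sign any number of times.

The theorem can now be read off from \eqref{inversion}. Differentiating $2n$ times at $\tau=0$ and using \eqref{lagrange} with $\phi=f$, we get
\[
-(2n)!\,a_n(-x)=g^{(2n)}(0)=(-1)^n\int_0^{+\infty}t^{2n}h(t)\,dt,
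\]
which is \eqref{coef1}. Taking Laplace transforms instead, we get from \eqref{defA} and Fubini's theorem
\[
A(\nu)=\frac{1}{\pi}\int_0^{+\infty}e^{-\nu\tau}g(\tau)\,d\tau=\frac{1}{\pi\nu}\int_0^{+\infty}\frac{h(t)}{1+(t/\nu)^2}\,dt,\qquad |\arg\nu|<\frac{\pi}{2}.
\]
Inserting \eqref{geom} with $q=(t/\nu)^2$ yields \eqref{exp1} with the remainder \eqref{rem1}. This proves Theorem \ref{thm1}.\qed

\subsection{Case (ii): $x=1$}\label{case2}
Write $\nu=re^{i\theta}$. For real $c$, replace the path in \eqref{defA} by the one that runs vertically from $0$ to $-ic$ and then horizontally to $+\infty-ic$. As $v\to+\infty$, we have $\nu f(v-ic)=\frac12 re^{v}e^{i(\theta-c)}+\mathcal{O}(v)$, locally uniformly in $\nu$ and $c$. So the new integral is analytic for $|\theta-c|<\frac{\pi}{2}$, and by Cauchy's theorem any two such integrals agree where their sectors overlap. They continue $A$ to all values of $\theta$, with $A(re^{-i\theta})=\overline{A(re^{i\theta})}$. The choice $c=\theta$ gives
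\begin{equation}\label{cont}
\pi A(\nu)=-i\int_0^{\theta}e^{-i\nu(y-\sin y)}\,dy+e^{-i\theta\nu}\int_0^{+\infty}\exp\left(\nu v-\frac{r}{2}\left(e^v-e^{2i\theta-v}\right)\right)dv.
\end{equation}
For $\nu=te^{3\pi i/2}$, $t>0$, the first term on the right is purely imaginary. Hence, by \eqref{defh},
\begin{equation}\label{boundary}
A(te^{3\pi i/2})+A(te^{-3\pi i/2})=\frac{2}{\pi}e^{-3\pi t/2}\int_0^{+\infty}e^{-t\cosh v}\cos(tv)\,dv=e^{-2\pi t}h(t).
\end{equation}

To recover $A$ from \eqref{boundary}, we need only the crude uniform bound
\begin{equation}\label{growth}
A(\nu)=\mathcal{O}(1+r^{-1/5}),\qquad r>0,\quad |\theta|\leq\frac{3\pi}{2}.
\end{equation}
In proving it, we may assume that $\theta\geq0$. Since $f(v)\geq v^5/120$ for $v\geq 0$, we have $A(r)=\mathcal{O}(r^{-1/5})$ for all $r>0$. The second integrand in \eqref{cont} has modulus at most $e^{-rf(v)}$. The other two exponentials have moduli $e^{b\Im(\nu)}$ with $0\leq b\leq\theta$, and $\Im(\nu)\leq0$ when $\pi\leq\theta\leq\frac{3\pi}{2}$. Consequently
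\begin{equation}\label{type}
|A(\nu)|\leq\left(\tfrac32+A(r)\right)\max\left(1,e^{\pi\Im(\nu)}\right),\qquad 0\leq\theta\leq\frac{3\pi}{2}.
\end{equation}
This gives \eqref{growth} if $r\leq1$ or $\theta\geq\pi$. If $\theta\leq\frac{\pi}{4}$, then \eqref{growth} follows from \eqref{defA}, since $|A(\nu)|\leq A(r/\sqrt2)$. For the remaining angles, we use the Phragm\'en--Lindel\"of principle \cite[\S5.61]{Titchmarsh}: a function that is continuous on a closed sector of opening less than $\pi$, analytic inside, $\mathcal{O}(e^{C|\nu|})$ for some $C$, and bounded on the two edges, is bounded. By what we have just shown, $\nu A(\nu)/(\nu+i)$, with the value $0$ at the origin, is such a function on $\frac{\pi}{4}\leq\theta\leq\pi$. Thus $A$ is bounded there for $r\geq1$, and \eqref{growth} is proved.

Now let $|\theta|<\frac{3\pi}{2}$ and $w=\nu^{1/3}$, so that $\Re(w)>0$. Put $F(z)=A(z^3)$, where $\arg z^3=3\arg z$, and integrate $2wF(z)/(z^2-w^2)$ around the half-annulus $\varepsilon\leq|z|\leq R$, $|\arg z|\leq\frac{\pi}{2}$. The only pole inside is $z=w$, with residue $A(\nu)$. By \eqref{growth}, the two arcs contribute $\mathcal{O}(\varepsilon^{2/5})$ and $\mathcal{O}(R^{-1})$. Letting $\varepsilon\to0$ and $R\to+\infty$, and then using \eqref{boundary} with $t=s^3$, we obtain
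\[
A(\nu)=\frac{1}{\pi}\int_0^{+\infty}\frac{w\left(F(is)+F(-is)\right)}{w^2+s^2}\,ds=\frac{1}{3\pi\nu^{\frac13}}\int_0^{+\infty}\frac{t^{-\frac23}e^{-2\pi t}h(t)}{1+(t/\nu)^{\frac23}}\,dt.
\]
Inserting \eqref{geom} with $q=(t/\nu)^{2/3}$ yields
\begin{equation}\label{moments}
A(\nu)=\frac{1}{3\pi}\sum_{n=0}^{N-1}\frac{(-1)^n}{\nu^{\frac{2n+1}{3}}}\int_0^{+\infty}t^{\frac{2n-2}{3}}e^{-2\pi t}h(t)\,dt+R_N(\nu),
\end{equation}
with $R_N(\nu)$ as in \eqref{rem2}. The integrals converge absolutely, because \eqref{boundary} and $\cosh v\geq f(v)$ give $e^{-2\pi t}|h(t)|\leq2e^{-3\pi t/2}A(t)=\mathcal{O}(t^{-1/5}e^{-3\pi t/2})$.

It remains to identify the coefficients. The real cube root $\phi=f^{1/3}$ is an odd analytic diffeomorphism of $\mathbb{R}$, and \eqref{lagrange} shows that $(\phi^{-1})'(\sigma)=\sum_{n\geq0}d_{2n}\sigma^{2n}$ near $\sigma=0$. Watson's lemma \cite[\S2.3(ii)]{NIST} allows us to integrate this series term by term, so that
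\[
A(\nu)=\frac{1}{\pi}\int_0^{+\infty}e^{-\nu\sigma^3}(\phi^{-1})'(\sigma)\,d\sigma\sim\frac{1}{3\pi}\sum_{n=0}^{\infty}d_{2n}\frac{\Gamma\left(\frac{2n+1}{3}\right)}{\nu^{\frac{2n+1}{3}}}\qquad\text{as }\nu\to+\infty.
\]
For $\nu>0$, the denominator under the integral in \eqref{rem2} exceeds $1$, whence $R_N(\nu)=\mathcal{O}(\nu^{-\frac{2N+1}{3}})$. Therefore \eqref{moments} is the same asymptotic expansion. Comparing coefficients gives \eqref{coef2} and turns \eqref{moments} into \eqref{exp2}. This proves Theorem \ref{thm2}.\qed

\section{Discussion}\label{section3}

Both proofs depend on $f$ being odd and real on the real axis, so they do not replace Howls' method for general integrals. They part ways because, for $x=1$, the function $g$ behaves like a multiple of $|\tau|^{-2/3}$ at the origin and is no longer smooth.

In Subsection \ref{case1}, the values of $f$ away from the real axis served only to recognize the Fourier transform of $g$ as a Hankel function. The argument therefore carries over to $f(u)=\lambda\sinh u+u$ with any $\lambda>0$, for which the right-hand side of \eqref{defA} is $\mathbf{A}_{\nu}(\lambda\nu)$. Here $itf(v+\frac{\pi}{2}i)=-\lambda t\cosh v+itv-\frac{\pi}{2}t$, so the only change is that $h(t)$ is replaced by $e^{-\pi t}iH_{it}^{(1)}(i\lambda t)$ from \eqref{fourier} onwards. We obtain
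\[
\mathbf{A}_{\nu}(\lambda\nu)=\frac{1}{\pi}\sum_{n=0}^{N-1}\frac{g^{(2n)}(0)}{\nu^{2n+1}}+\frac{(-1)^N}{\pi\nu^{2N+1}}\int_0^{+\infty}\frac{t^{2N}e^{-\pi t}}{1+(t/\nu)^2}\,iH_{it}^{(1)}(i\lambda t)\,dt
\]
for $|\arg\nu|<\frac{\pi}{2}$, together with the two expressions for $g^{(2n)}(0)$ that come from \eqref{lagrange} and \eqref{inversion}. This is the resurgence formula of the sequel \cite[Theorem 1.1]{Nemes2}, where it is proved by steepest descents for $\lambda>1$ and then continued analytically in $\lambda$.

\end{document}
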